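\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fm}{\mathfrak m}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Hidden gauge algebras of torsion theories:\\ classification and unavoidable ghosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the closed algebras of affine gauge transformations of the torsion in four-dimensional Lorentzian spacetime. We allow any number of tensor parameters of any rank, and we do not assume parity. One possibility is the Lorentz algebra, which acts as a Yang-Mills symmetry in a six-parameter family of ways and includes the non-abelian invariance found by Sauro. Every other algebra is the semidirect product of at most two scalars with an ideal that is abelian or belongs to one of four two-step nilpotent types. We then study invariant local actions with any number of derivatives. In the solvable case, the fields shifted by commutators drop out of the quadratic torsion action. In the Lorentz case, every non-zero quadratic torsion action has ghosts. In particular, Sauro's model has six ghost helicity states in Lorentzian signature. When non-metricity is included, exactly six semisimple algebras occur, and one of them, $\mathfrak{su}(2)$, admits a ghost-free action.
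\end{abstract}

\maketitle

\section{Introduction}

Metric-affine theories of gravity extend General Relativity by making the connection an independent field \cite{Hehl}. Their actions contain very many couplings even when the non-metricity vanishes \cite{BMP}. Ghosts can be removed by tuning these couplings \cite{SvN}, but radiative corrections need not respect a tuning that no symmetry enforces \cite{BMS1}. One would therefore like to know which gauge symmetries the torsion can carry, and which of them allow a healthy spectrum.

At the linear level, Barker, Marzo and Santoni have catalogued the parity-preserving two-derivative models with a gauge symmetry \cite{BMS2}. Several are unitary, and their non-linear completion was left open. At the non-linear level, Sauro \cite{Sauro} studied transformations of the form $\delta T\sim\nabla\epsilon+\epsilon T$, taking one parity-even parameter of rank at most two at a time. He found an abelian algebra with a scalar parameter and a copy of the Lorentz algebra with a $2$-form parameter. For the latter he constructed the invariant action and argued, from the Euclidean partition function, that it has no ghosts. He listed parity-odd transformations, non-metricity and the global meaning of the symmetry as open problems.

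Here we solve the closure problem for arbitrary collections of tensor parameters. We then prove that an invariant action has ghosts whenever a field shifted by a commutator enters its quadratic torsion part. Thus none of the unitary models of \cite{BMS2} has an affine completion in which such a field propagates. We also find that the model of \cite{Sauro} is a Yang-Mills theory of the Lorentz group in unusual variables, so its Euclidean positivity does not carry over to Lorentzian signature.

The Yang-Mills theory of the Lorentz connection is itself old; see \cite{Yang,KimPak,CG}. Its Hamiltonian is known to be indefinite \cite{KimPak}, and a second Lorentz symmetry, acting on the contortion at fixed frame, appears in \cite{CPP}. Our contribution is the classification, and the proof that there is no other way to have propagating non-abelian torsion in this class. We borrow from the Noether procedure the idea of testing a quadratic action with parameters that produce no inhomogeneous shift \cite{BBvD,JT}.

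Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:transf} gives the classification, and Sect.~\ref{sec:action} the invariant actions. In Sect.~\ref{sec:stab} we prove the no-go theorem and show how non-metricity evades it. We conclude in Sect.~\ref{sec:concl}. The two longer proofs, both about solvable algebras, are in the appendices.

\section{The torsion as a Lorentz module}\label{sec:prelim}

Let $V$ be Minkowski space with signature $(-+++)$, identified with its dual, and let $\fk=\mathfrak{so}(1,3)\simeq\Lambda^2V$. A \emph{module} is a finite-dimensional real representation of $\fk$. A linear map is \emph{covariant} if it commutes with $\fk$, so it may involve the Levi-Civita tensor. The derivative $\nabla$ is the Levi-Civita one.

The torsion takes values in
\begin{equation}
W=V\otimes\Lambda^2V=V\oplus V\oplus P .
\end{equation}
The summands are the trace, the axial vector and the traceless hook part. The last one has complexification $P_+\oplus P_-=(\frac32,\frac12)\oplus(\frac12,\frac32)$, so it contains no rotation-invariant vector. A covariant endomorphism of $W$ consists of a real $2\times2$ matrix acting on the two vectors and a complex number acting on $P$.

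We need a little spinor algebra. Write $V_\CC=\Sp\otimes\bar\Sp$ with $\Sp=\CC^2$, and let $U=\mathfrak{sl}(\Sp)$. Then
\begin{equation}
\End V_\CC=\CC\oplus U\oplus\bar U\oplus(U\otimes\bar U).
\end{equation}
A real $2$-form is $A=A_++A_-\in U\oplus\bar U$, with dual $\star A=iA_+-iA_-$. A symmetric traceless tensor $S$ is a real element of $U\otimes\bar U$.

For $x,y\in U$ put $s=\frac12\tr(xy)$ and $c=\frac12[x,y]$. Realize spin $\frac32$ as the kernel of the multiplication map $U\otimes\Sp\to\Sp$. With the Pauli matrices $\sigma_i$, define maps into and out of this kernel by
\begin{equation}
j(y)\psi=y\otimes\psi-\tfrac13\sum_i\sigma_i\otimes\sigma_iy\psi ,\qquad
j^*(x)(y\otimes\psi)=\tfrac32\tr(xy)\,\psi .
\end{equation}
The only products we shall need are
\begin{equation}\label{eq:products}
xy=s+c,\qquad j^*(x)j(y)=3s-xy=2s-c .
\end{equation}
For $z\in\End\bar\Sp$ set $J(x\otimes z)=j(x)\otimes z$ and $J^*(x\otimes z)=j^*(x)\otimes z$. These give the first two summands of
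\begin{equation}\label{eq:homVP}
\Hom(V_\CC,P_+)\simeq\Hom(P_+,V_\CC)\simeq U\oplus(U\otimes\bar U)\oplus(2,0)\oplus(2,1).
\end{equation}
A real map into or out of $P$ is determined by its $P_+$ block.

Finally, we use two standard facts about a finite-dimensional real Lie algebra $\mathfrak G$ with radical $\mathfrak R$ \cite{Bourbaki}.
\begin{itemize}
\item[(F1)] Every semisimple subalgebra lies in a Levi subalgebra.
\item[(F2)] $[\mathfrak G,\mathfrak R]$ acts as zero in every finite-dimensional irreducible representation.
\end{itemize}

\section{Non-linear transformations}\label{sec:transf}

\subsection{The ansatz}

Let the gauge parameter take values in an arbitrary module $\fg$, and consider
\begin{equation}\label{eq:ansatz}
\delta_\epsilon T=L(\nabla\epsilon)-M(\epsilon)T,\qquad \delta_\epsilon g_{\mu\nu}=0 ,
\end{equation}
where $L:V\otimes\fg\to W$ and $M:\fg\to\End W$ are covariant. As in \cite{Sauro}, every parameter is required to appear in the inhomogeneous term. We may then regard $\fg$ as a submodule of $\Hom(V,W)$, by writing
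\begin{equation}
\epsilon(\xi)=L(\xi\otimes\epsilon),\qquad \xi\in V .
\end{equation}
Parameters of rank four, which enter through their divergence, are included.

The algebra \emph{closes} if $[\delta_\epsilon,\delta_\eta]=\delta_{[\epsilon,\eta]}$ off shell, for some algebraic bracket on $\fg$. Nothing is gained by allowing a bracket that is polynomial in fields and derivatives, because \eqref{eq:ansatz} preserves the mass dimension. Since
\begin{equation}
[\delta_\epsilon,\delta_\eta]T=M(\epsilon)L(\nabla\eta)-M(\eta)L(\nabla\epsilon)-[M(\epsilon),M(\eta)]T ,
\end{equation}
closure is equivalent to
\begin{equation}\label{eq:closure}
[\epsilon,\eta]=M(\epsilon)\circ\eta=-M(\eta)\circ\epsilon ,\qquad
M([\epsilon,\eta])=[M(\epsilon),M(\eta)] .
\end{equation}
These relations imply the Jacobi identity and make $W$ a representation of $\fg\rtimes\fk$.

For a submodule $\fh\subset\Hom(V,W)$, let $I(\fh)$ be the span of the images of its elements. It consists of the components of the torsion that $\fh$ shifts. If $\fh$ is an ideal of $\fg$, then $I(\fh)$ is stable under $M(\fg)$. We write $I=I(\fg)$.

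\subsection{Closed algebras}

We first describe the nilpotent building blocks. A \emph{core} is a submodule $\fh\subset\Hom(V,W)$, with $H=I(\fh)$, together with a covariant map $m:\fh\to\End H$ of one of the following types.

In the abelian type, $\fh$ is arbitrary and $m=0$.

In the types N1--N4 we have $H=X\oplus Y$, with $Y\simeq V$ and $X=P\oplus V$. For N1 we also allow $X=P$. The operator $m(\epsilon)$ maps $X$ to $Y$ and annihilates $Y$. The $X$-component of $\epsilon$ and the operator $m(\epsilon)$ have the blocks
\begin{equation}\label{eq:blocks}
J(\alpha):V_\CC\to P_+,\quad \gamma:V\to V;\qquad
J^*(\beta):P_+\to Y_\CC,\quad \theta:V\to Y ,
\end{equation}
given by
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 &\alpha&\gamma&\beta&\theta\\ \hline
\text{N1}&S&\text{arbitrary}&iS&0\\
\text{N2}&A_+&A&-\frac i2A_+&\star A\\
\text{N3}&A_+-\frac12S&A+S&-\frac i2A_+-\frac{3i}4S&\star A\\
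\text{N4}&\ A_+-\frac{3i}2S\ &A&\ -\frac i2A_++\frac14S\ &\star A+S
\end{array}
\end{equation}
Here the real $2$-form $A$ and the real symmetric traceless tensor $S$ are non-zero covariant functions of $\epsilon\in\fh$. The $Y$-component of $\epsilon$ is unrestricted, except that $\fh$ must contain all the brackets $[\epsilon,\eta]=m(\epsilon)\circ\eta$. These brackets have no $X$-component, so they are central and $\fh$ is two-step nilpotent.

\begin{theorem}\label{thm:class}
Every closed algebra of transformations \eqref{eq:ansatz} of the torsion is of exactly one of two kinds.

{\rm (I)} $\fg=\mathfrak{so}(1,3)$, the parameter is a $2$-form, $L$ is invertible, and $B=L^{-1}T$ transforms as
\begin{equation}\label{eq:YM}
\delta_\epsilon B_\mu=\nabla_\mu\epsilon+[B_\mu,\epsilon].
\end{equation}

{\rm (II)} $\fg=\fa\ltimes\fh$ is solvable, where $\fh$ is a core and $\fa$ is a Lie algebra of at most two scalars. We have $I=L(V\otimes\fa)\oplus H$. The algebra $\fa$ acts on $H$ through a representation $Q$ by covariant maps, such that each $\epsilon\mapsto Q(\phi)\circ\epsilon$ is a derivation of $\fh$. For $\phi\in\fa$, $\epsilon\in\fh$ and $T=L(v)+\chi\in I$,
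\begin{equation}\label{eq:solv}
\delta v_\mu=\nabla_\mu\phi+[v_\mu,\phi],\qquad
\delta\chi=L\big(\nabla\epsilon+Q(v)\circ\epsilon\big)-Q(\phi)\chi-m(\epsilon)\chi .
\end{equation}

Conversely, every covariant invertible $L$ in {\rm (I)}, and all data in {\rm (II)} for which $(V\otimes\fa)\oplus H$ embeds in $W$, give a closed algebra.
\end{theorem}

The non-solvable case is proved in the next subsection and the solvable one in Appendix~\ref{app:closure}. The theorem determines $\fg$ and its action on $I$. If $I\ne W$, any covariant extension of the representation $M$ from $I$ to $W$ closes, for instance the extension by zero. We do not list these extensions: they do not change $\fg$, and the results below hold for all of them.

A simple example of kind (II) is the following. Let $t$ be the hook part of the torsion, trace included, and let $a$ be its totally antisymmetric part. For a symmetric traceless $S$ and a $2$-form $C$, take
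\begin{equation}
\delta t_{\rho\mu\nu}=2\nabla_{[\mu}S_{\nu]\rho},\qquad
\delta a_{\mu\nu\rho}=\nabla_{[\mu}C_{\nu\rho]}+S^\lambda{}_{[\mu}t_{|\lambda|\nu\rho]} .
\end{equation}
The Leibniz rule gives $[\delta_{S_1},\delta_{S_2}]=\delta_C$ with $C=S_1S_2-S_2S_1$. This is a parity-preserving $15$-dimensional algebra of type N1, reminiscent of the Chapline-Manton transformations \cite{CM}. It cannot be found by taking one kind of parameter at a time.

\subsection{The Lorentz family}\label{sec:lorentz}

The following lemma holds for any module $W$.

\begin{lemma}\label{lem:levi}
A closed algebra $\fg$ has a Levi subalgebra $\fs$ that is a submodule. There is a homomorphism $\rho:\fk\to\fs$ such that $x\in\fk$ acts on $\fs$ as $\mathrm{ad}\,\rho(x)$. The subspaces of $V\otimes\fs$ that are stable under $\fk$ and $1\otimes\mathrm{ad}\,\fs$ have the form $V\otimes\fs'$, with $\fs'$ an ideal of $\fs$. Moreover, $L$ is injective on $V\otimes\fs$.
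\end{lemma}

\begin{proof}
The radical of $\fg\rtimes\fk$ equals that of $\fg$. By (F1), $\fg\rtimes\fk$ has a Levi subalgebra containing $\fk$, and we take $\fs$ to be its intersection with $\fg$. All derivations of $\fs$ are inner, which gives $\rho$.

An element $x\in\fk$ acts on $V\otimes\fs$ as $x\otimes1+1\otimes\mathrm{ad}\,\rho(x)$. A stable subspace is therefore stable under $x\otimes1$. Since $V_\CC$ is irreducible, these operators generate $\End V\otimes1$, so the subspace has the stated form. By \eqref{eq:closure}, the kernel of $L$ in $V\otimes\fs$ is such a subspace. It vanishes because every parameter appears in $L$.
\end{proof}

Now let $W$ be the torsion module and suppose that $\fs\neq0$. The lemma gives $\dim\fs\le6$. If $\rho=0$, then $W$ contains $\dim\fs\ge3$ copies of $V$, which is false. Since $\fk$ is simple, $\rho$ is an isomorphism, and $L:V\otimes\fs\to W$ is bijective. In particular, $W$ is irreducible under $\fg\rtimes\fk$.

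Let $\fr$ be the radical of $\fg$. Under composition with $M(\fs)$, the space $\Hom(V,W)$ is a sum of adjoint representations, so $\fr=[\fs,\fr]$. By (F2) we have $M(\fr)=0$. Then \eqref{eq:closure} gives $[\fr,\fs]=0$, whence $\fr=0$. The same equation gives $M(\epsilon)=L(1\otimes\mathrm{ad}\,\epsilon)L^{-1}$, which is \eqref{eq:YM}. Conversely, \eqref{eq:YM} closes for every invertible $L$. This proves part (I).

The family is labelled by $L\in GL(2,\RR)\times\CC^\times$. It has six real parameters, or three if parity is preserved. The finite transformations are
\begin{equation}
B_\mu\to\Lambda^{-1}B_\mu\Lambda+\Lambda^{-1}\nabla_\mu\Lambda ,
\end{equation}
where $\Lambda$ is a field of Lorentz transformations of the tangent spaces.

To locate the transformation of \cite{Sauro} in this family, take
\begin{equation}\label{eq:L0}
T_{\rho\mu\nu}=(L_0B)_{\rho\mu\nu}=3B_{\rho\mu\nu}+B_{\mu\rho\nu}-B_{\nu\rho\mu},\qquad
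B_{\rho\mu\nu}=\tfrac14\big(2T_{\rho\mu\nu}-T_{\mu\rho\nu}+T_{\nu\rho\mu}\big).
\end{equation}
Equivalently, $B=\frac14t+a$. Substituting $[B_\rho,A]_{\mu\nu}=B_{\rho\nu\lambda}A_\mu{}^\lambda-B_{\rho\mu\lambda}A_\nu{}^\lambda$, we find
\begin{align}
\tfrac43\big(L_0[B,A]\big)_{\rho\mu\nu}={}&\big(T_{\mu\nu\lambda}-T_{\nu\mu\lambda}+\tfrac23T_{\lambda\mu\nu}\big)A_\rho{}^\lambda\nonumber\\
&+\Big[\big(\tfrac13T_{\mu\rho\lambda}+\tfrac23T_{\lambda\mu\rho}-\tfrac53T_{\rho\mu\lambda}\big)A_\nu{}^\lambda-(\mu\leftrightarrow\nu)\Big].
\end{align}
This is the coefficient of the charge $\zeta^2$ in the transformation $\delta^G_A$ of \cite{Sauro}, whose inhomogeneous term is $L_0(\nabla A)$. Hence
\begin{equation}
\delta^G_AT=L_0\big(\nabla A+\tfrac43\zeta^2[B,A]\big),
\end{equation}
which is \eqref{eq:YM} after a rescaling of $A$ and $B$.

\section{Invariant actions}\label{sec:action}

By an action we mean the integral of a covariant polynomial in $T$, the Riemann tensor and their covariant derivatives, of any order. On flat space, its part quadratic in $T$ is described in momentum space by a bilinear form $K_p$ on $W$. This form includes mass terms and all mixings between components of the torsion. By index counting it is even in $p$, and hence symmetric.

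\begin{lemma}\label{lem:noether}
If the action is invariant under \eqref{eq:ansatz}, then for all $\epsilon\in\fg$ and $\chi,\chi'\in W$,
\begin{align}
&K_p(\epsilon(p),\chi)=0,\label{eq:N1}\\
&K_p(M(\epsilon)\chi,\chi')+K_p(\chi,M(\epsilon)\chi')=0,\label{eq:N2}\\
&\frac{\partial K_p}{\partial p_\mu}(M(\epsilon_\mu)\chi,\chi')=0\quad\text{whenever}\quad L(dx^\mu\otimes\epsilon_\mu)=0 .\label{eq:N3}
\end{align}
\end{lemma}

\begin{proof}
On flat space the terms linear in $T$ are total derivatives, so invariance at first order in $T$ gives \eqref{eq:N1}. If $T$ has compact support, the parameter may be any smooth function. When $L(\partial\epsilon)=0$ the transformation is homogeneous, so it preserves the quadratic action. In terms of the kinetic operator $\mathcal K$, this reads $\mathcal K M(\epsilon)+M(\epsilon)^{\rm T}\mathcal K=0$. Constant parameters give \eqref{eq:N2}. For $\epsilon=\epsilon_\mu x^\mu$, we commute $x^\mu$ through $\mathcal K$ and use \eqref{eq:N2} to obtain \eqref{eq:N3}.
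\end{proof}

Let $D=I([\fg,\fg])$ be the space of fields shifted by commutators. It is non-zero exactly when $\fg$ is non-abelian.

\begin{theorem}\label{thm:solv}
If $\fg$ is of kind {\rm (II)}, then $K_p(D,W)=0$ for every invariant action.
\end{theorem}

The proof is in Appendix~\ref{app:action}. We turn to a Levi subalgebra $\fs$, in any module $W$. By \eqref{eq:N2}, the restriction of $K_p$ to $L(V\otimes\fs)$ can be expanded in a basis $\kappa_a$ of the invariant bilinear forms on $\fs$. These forms are Lorentz invariant, because $\fk$ acts by inner derivations. Their coefficients are therefore covariant tensors, and \eqref{eq:N1} makes them transverse:
\begin{equation}\label{eq:maxwell}
K_p\big(\epsilon(\xi),\eta(\xi')\big)=\big[p^2\,\xi\cdot\xi'-(p\cdot\xi)(p\cdot\xi')\big]\sum_af_a(p^2)\,\kappa_a(\epsilon,\eta).
\end{equation}
For $\fs=\mathfrak{so}(1,3)\simeq\mathfrak{sl}(2,\CC)$, the sum equals $\mathrm{Re}\,[\tau(p^2)\tr(\epsilon\eta)]$ for a complex polynomial $\tau$.

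\begin{theorem}\label{thm:action}
If $\fg$ is of kind {\rm (I)}, the invariant actions with terms of mass dimension at most four are, up to boundary terms,
\begin{equation}\label{eq:action}
S=S_{\rm grav}[g]-\frac14\int\!\sqrt{-g}\;\mathrm{Re}\big[\tau\tr(F_{\mu\nu}F^{\mu\nu})\big],\qquad \tau\in\CC .
\end{equation}
Here $F_{\mu\nu}=\mathcal R_{\mu\nu}+2\nabla_{[\mu}B_{\nu]}+[B_\mu,B_\nu]$, and $\mathcal R_{\mu\nu}$ is the Riemann curvature $2$-form.
\end{theorem}

\begin{proof}
The action \eqref{eq:action} is invariant because $\delta_\epsilon F=[F,\epsilon]$. Given any invariant action of dimension at most four, \eqref{eq:maxwell} lets us subtract a term of this form so that $K_p=0$. Let $\mathcal E$ be the Euler-Lagrange expression of the remainder with respect to $B$. It has dimension at most three and transforms homogeneously, in the coadjoint representation.

As usual \cite{BBH}, we write $\mathcal E$ in terms of the symmetrized derivatives $\nabla_{(\mu_1}\cdots\nabla_{\mu_k}B_{\nu)}$ with $k\ge0$, the tensors $F$ and $\mathcal R$, and their covariant derivatives. A parameter that vanishes at a point shifts the first set of variables arbitrarily there, while it fixes the others and $\mathcal E$. Hence $\mathcal E$ does not depend on the first set.

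Since $\mathcal E$ has odd rank, it is linear in $\nabla\mathcal R$ and in the gauge-covariant derivative of $F$. The second term vanishes modulo the Bianchi identity, because its linearization is the kinetic operator. Thus $\mathcal E$ is independent of $B$, so $\delta_\epsilon\mathcal E=0$. The coadjoint representation has no invariant vector, and therefore $\mathcal E=0$.
\end{proof}

\section{Particle content and stability}\label{sec:stab}

\subsection{Stability analysis}

We set the cosmological constant to zero and expand about flat space with $T=0$. Absence of ghosts requires that every pole of the propagator, saturated with conserved sources, be simple and have a semi-definite residue.

\begin{theorem}\label{thm:nogo}
Consider an action for the metric and the torsion, with any number of derivatives, that is invariant under a closed algebra \eqref{eq:ansatz}. If $K_p(D,W)$ is not identically zero, the theory has ghosts. In particular, if a ghost-free action contains every component of the torsion in $K_p$, all its closed affine gauge algebras are abelian.
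\end{theorem}

\begin{proof}
By Theorems~\ref{thm:class} and~\ref{thm:solv}, the algebra is of kind (I), and $\tau(p^2)\not\equiv0$. Choose a frame as a function of the metric fluctuation $h$, and replace $T$ by the connection $\mathcal A=\mathring\omega+B$, where $\mathring\omega$ is the Levi-Civita spin connection. This change of variables is local and has a local inverse.

Constant gauge transformations fix $h$ and act on $\mathcal A$ in the adjoint representation. Hence $h$ and $\mathcal A$ do not mix in the quadratic action. By \eqref{eq:maxwell}, the propagator of $\mathcal A$ between conserved $\mathfrak{sl}(2,\CC)$-valued sources is given, up to a constant, by the real bilinear form
\begin{equation}
\mathrm{Re}\,\frac{\tr(\mathcal J^\mu\mathcal J'_\mu)}{p^2\,\tau(p^2)} .
\end{equation}
It has a pole at $p^2=0$, whose leading coefficient is non-zero on transversely polarized sources. Multiplying both sources by $i$ in $\mathfrak{sl}(2,\CC)$ preserves their conservation and reverses the sign of this coefficient. The coefficient is therefore indefinite.
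\end{proof}

For the action \eqref{eq:action} with $\tau\ne0$, the internal form has signature $(3,3)$. The torsion sector then contains six massless vectors, three of which are ghosts, whatever $S_{\rm grav}$ may be.

This can also be read directly from \cite{Sauro}. The kinetic terms are given there as
\begin{equation}
\tfrac16(\nabla t)^2+\tfrac83(\nabla a)^2-\tfrac16(\mathrm{div}\,t)^2-\tfrac83(\mathrm{div}\,a)^2-\tfrac43\,\mathrm{div}\,t\cdot\mathrm{div}\,a ,
\end{equation}
with the divergence taken on the first index. With $B=\frac14t+a$ this equals $\frac83[(\nabla B)^2-(\mathrm{div}\,B)^2]$. On flat space it is a sum of Maxwell Lagrangians for the six vectors $B_{\mu ab}$. In Euclidean signature all six have the same sign, in agreement with the positivity found in \cite{Sauro}. In Lorentzian signature, $B_{\mu0i}$ and $B_{\mu ij}$ have opposite signs.

\subsection{Including the non-metricity}

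In a general metric-affine theory the torsion is replaced by the distortion, with values in
\begin{equation}
V\otimes V\otimes V=4V\oplus2P\oplus S^3_0 ,
\end{equation}
where $S^k_0$ denotes the symmetric traceless tensors of rank $k$.

\begin{theorem}\label{thm:mag}
The non-zero Levi subalgebras of closed affine gauge algebras of the distortion are exactly
\begin{equation}
\mathfrak{su}(2),\quad \mathfrak{sl}(2,\RR),\quad \mathfrak{so}(1,3),\quad \mathfrak{so}(1,3)\oplus\mathfrak{so}(1,3),\quad \mathfrak{sl}(4,\RR),\quad \mathfrak{su}(1,3).
\end{equation}
Only for $\mathfrak{su}(2)$ can the gauge fields have a positive-definite kinetic matrix. For this algebra there is an invariant action without ghosts or tachyons in which the gauge fields propagate.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:levi}, $V\otimes\fs$ embeds in $V^{\otimes3}$. A summand $(j,j')$ of $\fs_\CC$ produces $(j+\frac12,j'+\frac12)$, so $j,j'\in\{0,1\}$. Thus $\fs$ consists of $n_0$ scalars, $n_A$ copies of $\Lambda^2V$ and $n_S$ copies of $S_0^2$. From $V\otimes\Lambda^2V=2V\oplus P$ and $V\otimes S^2_0=V\oplus P\oplus S^3_0$ we get
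\begin{equation}\label{eq:ineq}
n_0+2n_A+n_S\le4,\qquad n_A+n_S\le2,\qquad n_S\le1 .
\end{equation}
If $\rho=0$, then $\dim\fs=n_0\le4$, which gives the first two algebras. Otherwise $\fs=\rho(\fk)\oplus\fm\oplus\fs_0$, where $\fs_0$ is the subalgebra of scalars. There are three cases.

If $\fm=0$, then $\fs_0$ is an ideal of dimension at most two. It vanishes, and $\fs=\mathfrak{so}(1,3)$.

If $\fm=\Lambda^2V$, then $\fs_0=0$. By covariance, the parts of $\fs_\CC$ of types $U$ and $\bar U$ are ideals, and conjugation exchanges them. Each is semisimple of dimension six. Hence $\fs\simeq\mathfrak{sl}(2,\CC)\oplus\mathfrak{sl}(2,\CC)$.

If $\fm=S^2_0$, then $\dim\fs_0\le1$. An element of $\fs_0$ acts as a real number on $\fm$ and as zero elsewhere. Its adjoint action is traceless, so it is central, and $\fs_0=0$. Since $\Lambda^2\fm$ does not contain $\fm$, we have $[\fm,\fm]\subset\rho(\fk)$. The Killing form on $\rho(\fk)$ is fixed by the module structure. On $\fm$ it is a non-zero multiple of $\tr(SS')$, and its invariance determines $[\fm,\fm]$. After rescaling $\fm$, only the sign of the multiple remains. The two signs give $\fk\oplus S^2_0=\mathfrak{sl}(4,\RR)$ and $\fk\oplus iS^2_0=\mathfrak{su}(1,3)$.

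Conversely, each of the six algebras satisfies \eqref{eq:ineq}. We embed $V\otimes\fs$ in $V^{\otimes3}$, let it transform as in \eqref{eq:YM}, and leave a complement inert.

By \eqref{eq:maxwell}, the kinetic matrix is an invariant form on $\fs$, which can be definite only if $\fs$ is compact. For $\mathfrak{su}(2)$, take the three traces of the distortion as gauge fields, with field strengths $F^a_{\mu\nu}$, and let $\chi$ be the traceless part. The action
\begin{equation}
S=\int\!\sqrt{-g}\,\Big[\frac{R}{16\pi G}-\frac1{4e^2}F^a_{\mu\nu}F^{a\mu\nu}+\mu^2\chi_{\rho\sigma\lambda}\chi^{\rho\sigma\lambda}\Big],\qquad \mu\neq0,
\end{equation}
is invariant. The field $\chi$ vanishes by its own equation, leaving Einstein-Yang-Mills theory with a compact group.
\end{proof}

\section{Conclusions and outlook}\label{sec:concl}

We have found all the closed affine gauge algebras of the torsion, together with their action on the fields they shift. The non-abelian solvable algebras give no quadratic torsion action to the fields shifted by their commutators. The only other algebra is that of a Lorentz connection, and its gauge fields cannot propagate without ghosts. Within this class, healthy non-abelian propagation requires non-metricity, which supplies the third vector needed for $\mathfrak{su}(2)$.

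The change of variables \eqref{eq:L0} also simplifies the one-loop problem posed in \cite{Sauro}. In terms of $\mathcal A$, the Euclidean model is an $\mathfrak{so}(4)$ Yang-Mills field minimally coupled to higher-derivative gravity, a system of the type studied in \cite{FT}.

Our theorems assume an inert metric, off-shell closure, and transformations that are affine in the fields and of first order in derivatives. The ghost analysis concerns the flat, torsion-free vacuum. A healthy non-abelian theory of torsion would have to give up one of these assumptions. The solvable algebras of the full distortion remain to be classified.

\appendix

\section{Closure of the algebra: the solvable case}\label{app:closure}

\subsection{The quadratic equation}

Closure implies $M(\epsilon)\circ\epsilon=0$. We first solve this equation for a single row of blocks.

\begin{lemma}\label{lem:quad}
Let $E$ be a module without scalars. Let $e:E\to\Hom(V,X)$ and $m:E\to\Hom(X,Z)$ be covariant. Suppose that the images of the $e(\epsilon)$ span $X$, and that $m(\epsilon)e(\epsilon)=0$ for all $\epsilon$.
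\begin{itemize}
\item[(a)] If $X=V$, then $m=0$.
\item[(b)] If $X=V\oplus V$ and $Z=P$, then $m=0$.
\item[(c)] If $X=P$ or $P\oplus V$, $Z=V$ and $m\ne0$, then $(e,m)$ is given by a row of \eqref{eq:table}, up to covariant rescalings of $P$ and $Z$.
\end{itemize}
Each row of \eqref{eq:table} is a solution. For each row, the products $m(\epsilon)e(\eta)\in\End V$ are traceless, and their span contains all $2$-forms.
\end{lemma}

\begin{proof}
We complexify. Polarization gives $m(\epsilon)e(\eta)=-m(\eta)e(\epsilon)$. This has two consequences, valid separately for each summand of $Z_\CC$.
\begin{itemize}
\item[(P1)] If $e(\epsilon)=0$, then $m(\epsilon)=0$.
\item[(P2)] If $m(\epsilon)=0$, then every $m(\eta)$ annihilates the image of $e(\epsilon)$.
\end{itemize}
We regard a covariant map from $E_\CC$ to an irreducible module as a linear form on the corresponding multiplicity space. For two arguments of the same type, a symmetric bilinear structure is then multiplied by the symmetric product ($\cdot$) of two such forms, and an antisymmetric structure by their wedge product. The symmetric product is multiplication in a polynomial ring, so it has unique factorization.

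\emph{(a)} The module $e(E_\CC)$ contains $U$, $\bar U$ or $U\otimes\bar U$, and each of these contains invertible operators. Thus $e(\epsilon)$ is invertible for generic $\epsilon$, and $m=0$.

\emph{(b)} It suffices to treat the block $m_+$ with values in $P_+$. By \eqref{eq:homVP}, it vanishes on parameters of type $\bar U$. If $e$ is non-zero on such parameters, (P2) shows that $m_+$ annihilates a copy of $V_\CC$. We pass to the quotient and apply the argument of (a).

Otherwise $e$ also vanishes on type $U$, by reality. By (P1), both maps are then supported on type $U\otimes\bar U$. Write $e=(\gamma_1,\gamma_2)$, with linearly independent forms $\gamma_i$, and $m_+=(J(\beta_1),J(\beta_2))$. The bilinear structure is $j(x)y\otimes(\bar s+\bar c)$. Let $u$ and $w$ be the parts of $j(x)y$ that are symmetric and antisymmetric in $x,y$. We have $u\ne0$, because $j(x)x\neq0$ for invertible $x$. The symmetric part $u\bar s+w\bar c$ and the antisymmetric part $u\bar c+w\bar s$ of the full structure are therefore both non-zero. Hence $\sum_i\beta_i\otimes\gamma_i=0$, and $\beta_i=0$.

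\emph{(c)} The map $m$ does not annihilate $P$, since otherwise (a) would give $m=0$.

We first exclude parameters of type $(2,0)$ or $(2,1)$. They enter only the $P_+$ blocks of $e$ and $m$, each through one linear form. The trace pairing between the two spaces in \eqref{eq:homVP} is non-degenerate on each summand. The equation $\tr[m(\epsilon)e(\epsilon)]=0$ thus forces one of the two forms to vanish. If it is the form in $e$, the other vanishes by (P1). If it is the form in $m$, the other vanishes by (P2), since $m$ does not annihilate $P_+$. The conjugate types are excluded by reality.

The blocks therefore have the form \eqref{eq:blocks}, with $\alpha\ne0$ and $\beta\ne0$. If $X=P$ we set $\gamma=\theta=0$. Use the subscripts $+$, $-$, $S$ for the components in $U$, $\bar U$, $U\otimes\bar U$. The forms $\gamma_S$ and $\theta_S$ are real, while $\gamma_-$ and $\theta_-$ are the conjugates of $\gamma_+$ and $\theta_+$. The equation reads
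\begin{equation}\label{eq:master}
J^*(\beta)J(\alpha)+\overline{J^*(\beta)J(\alpha)}+\theta\gamma=0 .
\end{equation}
By \eqref{eq:products}, pairs of parameters of types $(+,+)$, $(+,-)$ and $(+,S)$ give
\begin{align}
&2\beta_+\cdot\alpha_++\theta_+\cdot\gamma_+=0,\qquad \beta_+\wedge\alpha_+=\theta_+\wedge\gamma_+,\label{eq:pp}\\
&\theta_+\otimes\gamma_-+\gamma_+\otimes\theta_-=0,\label{eq:pm}\\
&\begin{aligned}
2\beta_+\otimes\alpha_S+2\alpha_+\otimes\beta_S+\theta_+\otimes\gamma_S+\gamma_+\otimes\theta_S&=0,\\
-\beta_+\otimes\alpha_S+\alpha_+\otimes\beta_S+\theta_+\otimes\gamma_S-\gamma_+\otimes\theta_S&=0 .
\end{aligned}\label{eq:pS}
\end{align}
For type $(S,S)$, the three terms of \eqref{eq:master} carry the structures $(2s-c)(\bar s+\bar c)$, $(s+c)(2\bar s-\bar c)$ and $(s+c)(\bar s+\bar c)$. The coefficients of $s\bar s$ and $c\bar c$ give the first two relations below, and those of $s\bar c$ and $c\bar s$ then give the third:
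\begin{equation}\label{eq:SS}
\theta_S\cdot\gamma_S=0,\qquad \beta_S\cdot\alpha_S+\bar\beta_S\cdot\bar\alpha_S=0,\qquad \beta_S\wedge\alpha_S=0 .
\end{equation}
Equations \eqref{eq:pp}--\eqref{eq:SS} and their conjugates are equivalent to \eqref{eq:master}.

\emph{Suppose $\theta=0$.} Then $\beta_+\cdot\alpha_+$, $\beta_+\otimes\alpha_S$ and $\alpha_+\otimes\beta_S$ all vanish. Since $\alpha,\beta\ne0$, this forces $\alpha_+=\beta_+=0$. By \eqref{eq:SS}, $\beta_S=z\alpha_S$ with $z\alpha_S^2=-\bar z\bar\alpha_S^2$. So $\alpha_S$ is a complex multiple of a real form. We rescale $P$ to make it real, and then $z$ is imaginary. Rescaling $Z$ gives N1.

\emph{Suppose $\theta\ne0$.} Then $X=P\oplus V$ and $\gamma\ne0$. We claim that $\theta_+\cdot\gamma_+\ne0$. Otherwise $\beta_+\cdot\alpha_+=0$, so at most one of the first two tensors in \eqref{eq:pS} is non-zero. Since also $\theta_S\cdot\gamma_S=0$, exactly one of the last two is non-zero. This is impossible, because the coefficient columns $(2,-1)$, $(2,1)$, $(1,1)$, $(1,-1)$ are pairwise independent.

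Unique factorization in the first equation of \eqref{eq:pp} now gives $\theta_+\wedge\gamma_+=\pm2\beta_+\wedge\alpha_+$. By the second equation both wedge products vanish, so the four forms are proportional. Put $\gamma_+=A_+$, and rescale $P$ so that $\alpha_+=A_+$. By \eqref{eq:pm}, $\theta_+$ is an imaginary multiple of $A_+$. We rescale $Z$ so that $\theta_+=iA_+$, and then $\beta_+=-\frac i2A_+$. Solving \eqref{eq:pS}, we find
\begin{equation}
\alpha_S=-\tfrac12\gamma_S-\tfrac{3i}2\theta_S,\qquad \beta_S=-\tfrac{3i}4\gamma_S+\tfrac14\theta_S .
\end{equation}
Equations \eqref{eq:SS} then hold exactly when $\gamma_S=0$ or $\theta_S=0$. This gives N2, N3 and N4.

Finally, $\tr[m(\epsilon)e(\eta)]$ is an antisymmetric invariant form on $\Lambda^2V\oplus S^2_0$, so it vanishes. The $U$-component of $m(\epsilon)e(\eta)$ is $-3ic\bar s$ for N1, and it is $\frac{3i}2c$ on pairs of $2$-forms for the other types. The span of the products is a real submodule of $\End V$, so it contains $\Lambda^2V$.
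\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}, part (II)}

Let $\fg$ be solvable. Write $\fg=\fg_0\oplus\fg'$, where $\fg_0$ is the subalgebra of scalars and $\fg'=\fk\cdot\fg$. Put $H=I(\fg')$. Since $\fg_0$ consists of covariant maps $V\to W$, its dimension is at most two.

\emph{The non-scalar parameters.} The radical of $\fg\rtimes\fk$ is $\fg$. By (F2), $M(\fg')$ acts as zero on every composition factor of $W$. We can therefore write $W=W_1\oplus W_2\oplus W_3$, where the summands are $V,V,P$ in some order and $M(\fg')$ maps $W_i$ into $\bigoplus_{k>i}W_k$.

Apply Lemma~\ref{lem:quad} to the $W_k$-component of $M(\epsilon)\circ\epsilon=0$, taking $E=\fg'$ and taking $X$ to be the projection of $H$ on $\bigoplus_{i<k}W_i$. This row of $M$ vanishes on $H$ unless $W_k\simeq V$ and $P$ precedes $W_k$. Two rows can be non-zero only for the order $(P,V,V)$. In that case the second row is of type N1, so $\alpha_+=0$ and the third row is of type N1 too. The two rows are then real multiples of each other.

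It follows that either $M(\fg')H=0$, or $M(\fg')$ maps $H$ into a single copy $Y$ of $V$, annihilates $Y$, and has the form \eqref{eq:table}. In the second case the brackets are traceless maps $V\to Y$, not all zero. They lie in $\fg'$, and so $Y\subset H$. In both cases $\fg'$ is a subalgebra. It is an ideal, since $[\fg_0,\fg']\subset\fg'$ by covariance. Hence $H$ is stable under $M(\fg)$.

\emph{The scalars with image in $H$.} Let $\fh=\fg'\oplus\fh_0$ be the ideal of all parameters with image in $H$. For $\phi\in\fh_0$ and $\epsilon\in\fg'$,
\begin{equation}\label{eq:scalar}
M(\phi)\circ\epsilon=-M(\epsilon)\circ\phi .
\end{equation}
The right-hand side vanishes in the abelian and N1 cases. In the other cases it equals $-k\theta(\epsilon)$, where the real number $k$ is the component of $\phi$ along $V\subset X$. Taking $\epsilon$ to be a bracket shows that $M(\phi)Y=0$. The $Y$-component of \eqref{eq:scalar} then reads $r\gamma=-k\theta$ for some real $r$. Since $\theta_+=i\gamma_+\neq0$, we get $k=0$. Thus $M(\fh_0)H=0$ in all cases, and $\fh$ is a core with $m=M|_H$.

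\emph{The remaining scalars.} Let $\fa$ be a complement of $\fh_0$ in $\fg_0$. It is a subalgebra, because it either equals $\fg_0$ or has dimension at most one. By Schur's lemma, $L$ is injective on $V\otimes\fa$, and its image meets $H$ only in zero. Put $Q(\phi)=M(\phi)|_H$ for $\phi\in\fa$. Then $[\phi,\epsilon]=Q(\phi)\circ\epsilon$ is a derivation of $\fh$, and \eqref{eq:closure} gives \eqref{eq:solv}.

\emph{The converse.} By Lemma~\ref{lem:quad}, the bracket of a core is antisymmetric. It satisfies the Jacobi identity because its values are central. The data in (II) thus define a Lie algebra $\fa\ltimes\fh$, and \eqref{eq:solv} satisfies the first relation in \eqref{eq:closure}. On $I$, the second relation follows from the Jacobi identity. Extending $M$ by zero on a covariant complement of $I$ completes the proof. \qed

\section{The quadratic action for solvable algebras}\label{app:action}

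We prove Theorem~\ref{thm:solv}. Each homogeneous part of $K_p$ satisfies Lemma~\ref{lem:noether}, so we may assume that $K_p$ has degree $2n$. For $n=0$, Eq.~\eqref{eq:N1} already gives $K_p(I,W)=0$. Let $n\ge1$. By Theorem~\ref{thm:class},
\begin{equation}\label{eq:D}
D=Y+Q(\fa)H+I([\fa,\fa]),
\end{equation}
where $Y=0$ if the core is abelian.

\emph{Step 1: $K_p(Y,W)=0$.} Suppose $Y\neq0$. By Lemma~\ref{lem:quad}, $\fh$ contains all $2$-forms $C:V\to Y$. Equation \eqref{eq:N1} for these parameters says that the covector $K_p(\cdot,\chi')|_Y$ is parallel to $p$. It is therefore $p$ times a covariant polynomial. Polynomials in $p$ contain $V$ once in each odd degree and never contain $P$. Hence
\begin{equation}
K_p(y,\chi')=(p^2)^{n-1}(p\cdot y)\,(p\cdot\ell\chi'),\qquad y\in Y,
\end{equation}
for a covariant map $\ell:W\to V$. We must show that $\ell=0$.

Choose an irreducible $\fh_1\subset\fh$ on which $m$ is non-zero, and hence injective. We have $\dim(V\otimes\fh_1)\ge24$ and $\dim(W/Y)=20$, so $L$ maps some non-zero element of $V\otimes\fh_1$ into $Y$. We can cancel its image using the parameters $C$, on which $m$ vanishes. This produces $\epsilon_\mu\in\fh$ with $L(dx^\mu\otimes\epsilon_\mu)=0$ and $m(\epsilon_\mu)$ not all zero.

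Choose $\chi\in H$ such that the bilinear form $b(u,p)=u^\mu\,p\cdot m(\epsilon_\mu)\chi$ is non-zero. If $\ell\ne0$, then $u=\ell\chi'$ is an arbitrary vector, and \eqref{eq:N3} gives
\begin{equation}
2(n-1)\,b(p,p)\,(p\cdot u)+p^2(\tr b)\,(p\cdot u)+p^2\,b(u,p)=0 .
\end{equation}
Taking $u\perp p$ shows that $b(u,p)=\lambda\,u\cdot p$ for a constant $\lambda$. The equation then gives $(2n+3)\lambda=0$, a contradiction.

\emph{Step 2: reduction to three cases.} If $\fa\ne0$, then $H$ contains $V$ and $P$ at most once each. If $\fa$ is non-abelian, it has a basis with $[\phi,\psi]=\psi$. The last two terms of \eqref{eq:D} are therefore sums of irreducible modules $Z\subset I$, on each of which some $N=M(\phi)$, $\phi\in\fa$, acts as a non-zero number. Fix such $Z$ and $\phi$.

The operator $N$ annihilates the image $V_\phi$ of $\phi$. Its eigenvalues are $0$ and $r\in\RR$ on the two vectors, and $q,\bar q$ on $P_\pm$. When $r\ne0$, call its eigenspace in the vector sector $V'$. By \eqref{eq:N2}, $K_p$ pairs only generalized eigenspaces with opposite eigenvalues. So we need only show that $K_p(Z,Z')=0$ in the following cases:
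\begin{itemize}
\item[(i)] $q\ne0$ is imaginary and $Z=Z'=P$;
\item[(ii)] $q=-r\ne0$, $Z=V'$ and $Z'=P$;
\item[(iii)] $q=-r\ne0$, $Z=P$ and $Z'=V'$.
\end{itemize}
In each case the projector $\pi$ on $Z$ is a real polynomial in $N$. Since $N\circ\epsilon=[\phi,\epsilon]$, the module $\fg_Z=\pi\circ\fg$ lies in $\fg$, and its images span $Z$. For $\epsilon\in\fg_Z$ and $\chi\in Z'$, Eqs.~\eqref{eq:closure} and \eqref{eq:N2} give
\begin{equation}\label{eq:key}
K_p\big(N\epsilon(\xi),\chi\big)=-K_p\big(M(\epsilon)\phi(\xi),\chi\big)=K_p\big(\phi(\xi),M(\epsilon)\chi\big).
\end{equation}
The vectors $N\epsilon(\xi)$ span $Z$, so it suffices to show that the right-hand side vanishes. We may take $p$ timelike, since $K_p$ is a polynomial.

\emph{Step 3: the three cases.} In case (i) we have $\epsilon\in\fh$ and $\chi\in H$. Hence $M(\epsilon)\chi\in Y$, and Step 1 applies.

In case (ii), suppose that $K_p(V',P)\ne0$. By covariance and homogeneity this holds for all timelike $p$. The vectors $w\in V'$ with $K_p(w,P)=0$ form a proper subspace, invariant under the rotations that fix $p$. This subspace contains $p$, because $P$ has no rotation-invariant vector, so it equals $\RR p$. By \eqref{eq:N1}, $\epsilon(p)$ is parallel to $p$ for all timelike $p$, and so $\epsilon$ is a scalar. Then $M(\epsilon)$ is covariant and $M(\epsilon)\chi\in P$. But $K_p(V_\phi,P)=0$ because $q\ne0$. Thus \eqref{eq:key} vanishes, contrary to our supposition.

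In case (iii), only the $V_\phi$-component of $M(\epsilon)\chi$ contributes. Write it as $\nu(\epsilon)\chi$, with $\nu(\epsilon)\in\End V$. By \eqref{eq:N1}, the restriction of $K_p$ to $V_\phi$ is a multiple of the transverse projector. If the multiple is zero, we are done. Otherwise set $\chi=p$. The left-hand side of \eqref{eq:key} vanishes, again because $P$ has no rotation-invariant vector. Hence $\nu(\epsilon)p$ is parallel to $p$ for all timelike $p$, and $\nu(\epsilon)$ is a multiple of the identity. Since $\fg_Z\subset\Hom(V,P)$ contains no scalar, covariance gives $\nu=0$. \qed

\begin{thebibliography}{99}
\bibitem{Hehl} F.~W.~Hehl, J.~D.~McCrea, E.~W.~Mielke and Y.~Ne'eman, Phys.\ Rept.\ \textbf{258}, 1 (1995).
\bibitem{BMP} A.~Baldazzi, O.~Melichev and R.~Percacci, Annals Phys.\ \textbf{438}, 168757 (2022).
\bibitem{SvN} E.~Sezgin and P.~van Nieuwenhuizen, Phys.\ Rev.\ D \textbf{21}, 3269 (1980).
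\bibitem{BMS1} W.~Barker, C.~Marzo and A.~Santoni, \emph{Can metric-affine gravity be saved?}, arXiv:2505.23894.
\bibitem{BMS2} W.~Barker, C.~Marzo and A.~Santoni, \emph{Infrared foundations for quantum geometry II: Catalogue of all torsion-like theories including new ghost-tachyon-free cases}, arXiv:2507.05349.
\bibitem{Sauro} D.~Sauro, \emph{Hidden gauge invariances of torsion theories: closed algebras and absence of ghosts}, arXiv:2412.07854.
\bibitem{Yang} C.~N.~Yang, Phys.\ Rev.\ Lett.\ \textbf{33}, 445 (1974).
\bibitem{KimPak} S.-W.~Kim and D.~G.~Pak, \emph{Torsion as a dynamic degree of freedom of quantum gravity}, arXiv:gr-qc/0604061.
\bibitem{CG} J.~A.~R.~Cembranos and J.~Gigante Valcarcel, \emph{Correspondence between Einstein-Yang-Mills-Lorentz systems and dynamical torsion models}, arXiv:1605.07664.
\bibitem{CPP} Y.~M.~Cho, D.~G.~Pak and B.~S.~Park, \emph{A minimal model of Lorentz gauge gravity with dynamical torsion}, arXiv:0911.3688.
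\bibitem{BBvD} F.~A.~Berends, G.~J.~H.~Burgers and H.~van Dam, Nucl.\ Phys.\ B \textbf{260}, 295 (1985).
\bibitem{JT} E.~Joung and M.~Taronna, \emph{Cubic-interaction-induced deformations of higher-spin symmetries}, arXiv:1311.0242.
\bibitem{Bourbaki} N.~Bourbaki, \emph{Lie Groups and Lie Algebras}, Chapter I, \S\S5--6.
\bibitem{CM} G.~F.~Chapline and N.~S.~Manton, Phys.\ Lett.\ B \textbf{120}, 105 (1983).
\bibitem{BBH} G.~Barnich, F.~Brandt and M.~Henneaux, Phys.\ Rept.\ \textbf{338}, 439 (2000).
\bibitem{FT} E.~S.~Fradkin and A.~A.~Tseytlin, Nucl.\ Phys.\ B \textbf{201}, 469 (1982).
\end{thebibliography}

\end{document}
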